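\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mpp}{\mathrm{mp}}
\allowdisplaybreaks[2]
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\title{Normalized solutions of critical polyharmonic equations\\
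on bounded domains for every mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the Sobolev critical equation for $(-\Delta)^m$, $N>2m$, with
Dirichlet conditions and prescribed $L^2$ norm. The case $m=2$ is the
clamped biharmonic problem. We prove that there are infinitely many
solutions for every mass on every bounded open set. This appears to be new
even for the Laplacian. On Lipschitz domains we also prove that the
mountain-pass level is attained for every small mass in every dimension,
and we find the leading terms of the energy and of the multiplier. For
$m=2$ this removes the selection of masses and the low-dimensional
hypothesis from a theorem of Xie and Chen. The first result combines
Morse theory with the Cwikel--Lieb--Rozenblum inequality. The second rests
on an energy gap above the Sobolev level.
\end{abstract}
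\noindent\textbf{Keywords.} Biharmonic and polyharmonic equations;
normalized solution; critical Sobolev exponent; Morse index; constrained
mountain pass.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020):}
Primary 35J91; Secondary 35J35, 35J40, 35B33.

\section{Introduction}
Let $m\ge1$ be an integer, let $N>2m$, and let $\Omega\subset\R^N$ be a
nonempty bounded open set. Given $\rho>0$, we look for a real function $U$
and a number $\lambda$ such that
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta)^mU=\lambda U+|U|^{q-2}U&\text{in }\Omega,\\
U\in H_0^m(\Omega),\\
\displaystyle\int_\Omega U^2\,dx=\rho^2,
\end{cases}
\qquad q=\frac{2N}{N-2m}.
\end{equation}
The equation is understood in the weak sense. For $m=2$ and smooth
$\Omega$, the boundary conditions are those of a clamped plate.

When $\lambda$ is given and the mass is free, this is the problem of
Br\'ezis and Nirenberg \cite{BN} for $m=1$. Edmunds, Fortunato and Jannelli
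\cite{EFJ} treated $m=2$, and Pucci and Serrin \cite{PS} treated general
$m$; see also \cite{GGS}. The dimensions $2m<N<4m$, in which the Sobolev
optimizers are not locally square integrable after blow-down at the same
rate as in higher dimensions and fail to lie in $L^2(\R^N)$, play a special
role in that theory.

We write $\D=D^{m,2}(\R^N)$, $\ip uv=\int D^mu\cdot D^mv$ and
$\norm u^2=\ip uu$. Thus $\norm u=\norm{\Delta u}_2$ if $m=2$. Extension by
zero makes $X=H_0^m(\Omega)$ a closed subspace of $\D$. Solutions of
\eqref{eq:main} are the critical points of
\[
E(U)=\frac12\norm U^2-\frac1q\norm U_q^q
\quad\text{on}\quad S_\rho=\{U\in X:\norm U_2=\rho\}.
\]
Let $0<\Lambda_1\le\Lambda_2\le\cdots$ be the Dirichlet eigenvalues of
$(-\Delta)^m$, with $L^2$-orthonormal eigenfunctions $\phi_k$, and put
\[
S=\inf_{0\ne u\in\D}\frac{\norm u^2}{\norm u_q^2},\qquad
\Sigma=S^{N/2m},\qquad c_*=\frac mN\Sigma .
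\]
The constant $S$ is attained by $W(y)=\kappa(1+|y|^2)^{-(N-2m)/2}$, where
$\kappa>0$ is fixed by $(-\Delta)^mW=W^{q-1}$.

The functional $E$ is unbounded below on $S_\rho$, and most existence
results on bounded domains require a small mass. For $m=1$, Noris, Tavares
and Verzini \cite{NTV} found a local minimizer. A mountain-pass solution
was obtained on star-shaped domains by Song and Zou \cite{SZ1} and by
Pierotti, Verzini and Yu \cite{PVY}. The latter authors also treated general
domains for a set of masses of positive measure. Chang, Liu and Yan
\cite{CLY} reached all small masses on smooth domains by a blow-up analysis
of positive solutions. Lv, Zeng and Zhou \cite{LZZ} constructed
concentrating solutions of small mass for $N\ge6$. Results giving any
finite number of sign-changing solutions for small mass are described in
\cite{SZ2}.

Less is known for large masses. For mass-supercritical, Sobolev subcritical
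powers, Pierotti and Verzini \cite{PV} showed that a bound on the Morse
index forces a bound on the mass, and they used symmetry to obtain large
masses on special domains. Galant and Weth \cite{GW} reached large masses
on compact graphs and for a biharmonic equation on the two-dimensional
torus. Soave \cite{So} proved that in a ball every mass is attained by
infinitely many radial solutions if the power is Sobolev subcritical, and
asked what happens at and above the critical power. Wang and Yin \cite{WY}
then showed that radial solutions of \eqref{eq:main} with $m=1$ have
bounded mass. They left open the existence of nonradial solutions of large
mass.

Our starting point is the paper of Xie and Chen \cite{XC} on the case
$m=2$ with $\Omega$ smooth. They obtain a local minimizer for small $\rho$.
They obtain a second solution for $\rho$ in the closure of a set
$Q\subset(0,\rho_*)$ which meets each interval $(0,t)$ in positive measure.
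For $N=5,6,7$ they assume in addition that
\begin{equation}\label{eq:H}
\frac{\norm{(1-\eta)f_x}^2}{\norm{\eta f_x}_2^2}<\frac{4\Lambda_1}N,
\qquad f_x(y)=|y-x|^{2m-N},\tag{H}
\end{equation}
for some $x\in\Omega$ and some cutoff $\eta$ at $x$. Here a \emph{cutoff at
$x$} is a function $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and
$\eta=1$ near $x$.

We show that neither $Q$ nor \eqref{eq:H} is needed for the second
solution, and that existence and multiplicity need no smallness of $\rho$.
To state the result, define the mountain-pass level
\[
c_\rho=\inf_{\gamma\in\Gamma_\rho}\max_{[0,1]}E\circ\gamma,\qquad
\Gamma_\rho=\{\gamma\in C([0,1],S_\rho):
\gamma(0)=\rho\phi_1,\ E(\gamma(1))<-c_*\}.
\]
For $x\in\Omega$, the affine space $\mathcal H_x=(1-\eta)f_x+X\subset\D$
does not depend on the cutoff $\eta$ at $x$. Set
\begin{equation}\label{eq:constants}
\tau_*=\inf_{x\in\Omega}\inf_{h\in\mathcal H_x}\norm h^2\quad(N\ge4m),
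\qquad
\Lambda_*=\inf_{x\in\Omega}\inf_{h\in\mathcal H_x}
\frac{\norm h^2}{\norm{f_x-h}_{L^2(\Omega)}^2}\quad(N<4m),
\end{equation}
and let $\Lambda_*=0$ if $N\ge4m$. Lemma~\ref{lem:constants} shows that both
infima are positive and that $\Lambda_*<\Lambda_1$ on every domain. Finally,
put
\[
\omega(\rho)=
\begin{cases}
\tau_*\kappa^2\big(\rho/\norm W_2\big)^{(N-2m)/m},&N>4m,\\[2pt]
m\tau_*|\mathbb S^{N-1}|^{-1}\rho^2/|\log\rho|,&N=4m,\\[2pt]
\Lambda_*\rho^2,&N<4m.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $N>2m$ and let $\Omega\subset\R^N$ be a nonempty bounded open set.
\begin{enumerate}
\item \textup{Every mass.} For every $\rho>0$, problem \eqref{eq:main} has
infinitely many solutions. More precisely, for all large $k$ there is a
solution $(U_k,\lambda_k)$ with
\begin{equation}\label{eq:allmass}
\frac{\lambda_k\rho^2}2<E(U_k)\le\frac{\Lambda_k\rho^2}2,
\qquad\text{and}\qquad\lim_{k\to\infty}\frac{\lambda_k}{\Lambda_k}=1.
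\end{equation}
\item \textup{Local minimizer.} If $\Lambda_1\rho^2<2c_*$, then
$E|_{S_\rho}$ has a local minimizer $U_\rho^\loc$, and
$\frac mN\Lambda_1\rho^2\le E(U_\rho^\loc)<\frac12\Lambda_1\rho^2$.
\item \textup{Mountain-pass solution.} Suppose that $\Omega$ has Lipschitz
boundary. There is $\rho_*>0$ such that, for every $0<\rho<\rho_*$,
problem \eqref{eq:main} has a solution $(U_\rho^\mpp,\lambda_\rho)$ with
$\lambda_\rho>0$ and
\[
c_*<E(U_\rho^\mpp)=c_\rho<c_*+E(U_\rho^\loc).
\]
As $\rho\to0$,
\begin{align}
c_\rho&=c_*+\big(\tfrac12+o(1)\big)\omega(\rho),\label{eq:asE}\\
\lambda_\rho&=(1+o(1))\max\Big\{1,\frac{N-2m}{2m}\Big\}
\frac{\omega(\rho)}{\rho^2},\label{eq:aslambda}\\
\norm{U_\rho^\mpp}^2&=\Sigma+(\Lambda_*+o(1))\rho^2.\label{eq:asnorm}
\end{align}
Along a subsequence of any sequence $\rho_n\to0$, the measures
$|U_{\rho_n}^\mpp|^q\,dy$ converge weakly to a point mass $\Sigma$ at some
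$x\in\Omega$, and the infimum in \eqref{eq:constants} is attained at $x$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
The following statements hold.
\begin{enumerate}
\item Let $m=2$, $N\ge5$, and let $\Omega$ be a smooth bounded domain. The
conclusions of \textup{\cite[Theorem 1.1(ii)]{XC}} hold with $Q=(0,\rho_*)$
and without \eqref{eq:H}. In the bounds
\[
E(U_\rho^\mpp)\le c_*+C_0\rho^2\quad(N\le7),\qquad
\norm{\Delta U_\rho^\mpp}_2^2\le\Sigma+(\Lambda_1-\sigma)\rho^2,
\]
any $C_0>\Lambda_*/2$ and any $0<\sigma<\Lambda_1-\Lambda_*$ are allowed,
with $\rho_*$ depending on them.
\item If $m=1$ and $\Omega$ is a bounded Lipschitz domain, then
$U_\rho^\mpp$ can be chosen positive for small $\rho$.
\item Theorem~\ref{thm:main}\textup{(i)} remains true if $q$ is replaced,
in \eqref{eq:main} and in $E$, by any $p\in(2,q)$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:scope}
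Part (i) of the theorem answers Soave's question affirmatively at the
critical power, on any bounded domain. By \cite{WY}, on a ball with $m=1$
and large $\rho$ these solutions are necessarily nonradial. Part (ii) is
known for $m=1,2$ \cite{NTV,PVY,XC}, and we include the same short proof
because we need the level. For $m=1$ and smooth $\Omega$, the existence of
a positive mountain-pass solution for all small masses is due to
\cite{CLY}. Part (iii) covers all $m$ and Lipschitz boundaries, and it adds
the sign of the multiplier and the asymptotics. We do not claim that the
solutions in (i) lie at minimax levels, or that $U_\rho^\mpp$ has one sign
when $m\ge2$.
\end{remark}

\begin{remark}\label{rem:route1}
Part (i) does not require strong convergence. The embedding
$X\hookrightarrow L^2$ is compact, so a weak limit of approximate solutions
keeps both the mass and the multiplier. We produce approximate solutions
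with $\norm U_q^q\le C\Lambda_k\rho^2$ and with $k-1$ nonpositive directions
for the Hessian. The nonlinear term can account for at most $C\norm U_q^q$
of these directions, and this is $o(k)$ because $N>2m$. Hence $\lambda$ is
close to $\Lambda_k$. Combining a lower bound on the Morse index with the
Cwikel--Lieb--Rozenblum inequality is an idea of Bahri and Lions \cite{BaL}
and Tanaka \cite{Ta}, who worked without a constraint. The penalization of
the mass is in the spirit of Buffoni, Esteban and S\'er\'e \cite{BES}.
\end{remark}

\begin{remark}\label{rem:route2}
For (iii) we do not use the monotonicity trick. We maximize $E$ along rays
inside the ball $\norm U_2\le\rho$, which forces $\lambda\ge0$; replacing
the sphere by the ball to control the sign of a multiplier also occurs in
\cite{BM}. An energy gap then excludes $\lambda=0$. Compactness follows from
$c_\rho<c_*+E(U_\rho^\loc)$, and for this the inequality
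$\Lambda_*<\Lambda_1$ is enough. By comparison, \eqref{eq:H} implies
$\Lambda_*<4\Lambda_1/N$. The expansion near a bubble follows the classical
scheme of Rey \cite{Rey}, with a test function of Kazdan--Warner type.
The constant $\tau_*$ is a multiple of the minimum of the Robin function,
and $\Lambda_*$ is analogous to the threshold studied by Druet \cite{Dr}
for $m=1$, $N=3$.
\end{remark}

Section~\ref{sec:prelim} lists the results we quote and proves three
auxiliary lemmas. Section~\ref{sec:geometry} treats the local minimizer and
estimates $c_\rho$. The solutions are constructed in
Section~\ref{sec:construction}; the proof of part (i), in
Subsection~\ref{sec:morse}, is independent of Section~\ref{sec:geometry}.
Section~\ref{sec:results} derives the asymptotics and completes the proofs.

\section{Preliminaries}\label{sec:prelim}
Let $X_k=\operatorname{span}\{\phi_1,\dots,\phi_k\}$. In $X^*$, the symbol
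$\lambda U$ stands for $\varphi\mapsto\lambda\int U\varphi$. Note that
$\frac12-\frac1q=\frac mN$ and $\norm W^2=\norm W_q^q=\Sigma$. We put
\[
W_{x,\eps}(y)=a_\eps(\eps^2+|y-x|^2)^{-(N-2m)/2},\qquad
a_\eps=\kappa\eps^{(N-2m)/2},\qquad
\theta(y)=\frac{1-|y|^2}{1+|y|^2}.
\]
Then $\partial_\eps W_{0,\eps}|_{\eps=1}=-\frac{N-2m}2\theta W$. We use the
following known results.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item \emph{Stability and nondegeneracy} \cite{BWW,CFW}. Let
$\mathcal M=\{tW_{x,\eps}:t\in\R,\ x\in\R^N,\ \eps>0\}$. Then
$\norm u^2-S\norm u_q^2\ge c\dist(u,\mathcal M)^2$ on $\D$, and the distance
is attained when it is less than $\norm u$. The solutions $\psi\in\D$ of
$(-\Delta)^m\psi=(q-1)W^{q-2}\psi$ are the linear combinations of
$\theta W,\partial_1W,\dots,\partial_NW$.
\item \emph{Cwikel--Lieb--Rozenblum inequality} \cite{Ro1,Fr}. Let
$0\le V\in L^{N/2m}$. If $Y\subset X$ is a subspace and
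$\norm\varphi^2<\int V\varphi^2$ on $Y\setminus\{0\}$, then
$\dim Y\le C_{N,m}\int V^{N/2m}$.
\item \emph{Weyl's law} \cite{Ro2}. On any bounded open set,
$\Lambda_k/k^{2m/N}$ has a finite positive limit.
\item \emph{Deformation lemma} \cite[Section II.3]{St}. Let $G$ be a $C^1$
function on the unit sphere $M$ of a Hilbert space, satisfying the
Palais--Smale condition at level $c$. Let $\mathcal O\subset M$ be an open
set containing all critical points at that level, and let $c_1<c$. For all
small $\epsilon>0$ there is a continuous map $\zeta:M\to M$ which fixes each
point of $\{G\le c_1\}$ and sends $\{G\le c+\epsilon\}$ into
$\{G\le c-\epsilon\}\cup\mathcal O$.
\end{enumerate}
We also use the elementary inequality
\begin{equation}\label{eq:taylor}
\big||a+b|^q-a^q-qa^{q-1}b\big|\le C(a^{q-2}b^2+|b|^q)
\qquad(a\ge0,\ b\in\R).
\end{equation}

\begin{lemma}\label{lem:split}
Suppose that $U_n\weak U$ in $X$, $\lambda_n\to\lambda$, and
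$E'(U_n)-\lambda_nU_n\to0$ in $X^*$. Then $E'(U)=\lambda U$ and
$\norm{U_n}_2\to\norm U_2$. If $\limsup E(U_n)<E(U)+c_*$, then $U_n\to U$
in $X$.
\end{lemma}
\begin{proof}
This is standard; compare \cite[Lemma 2.2]{XC}. We have $U_n\to U$ in
$L^2$, hence $|U_n|^{q-2}U_n\weak|U|^{q-2}U$ in $L^{q/(q-1)}$. This gives
the first two claims. Put $z_n=U_n-U$. Testing the equations with $U_n$ and
$U$ and using the Br\'ezis--Lieb lemma \cite{BL}, we find
\[
\norm{z_n}^2-\norm{z_n}_q^q\to0,\qquad
E(U_n)=E(U)+\tfrac mN\norm{z_n}^2+o(1).
\]
By the Sobolev inequality, a nonzero limit point of $\norm{z_n}^2$ is at
least $\Sigma$. The energy assumption excludes this.
\end{proof}

\begin{lemma}\label{lem:morse}
Let $2\le k\le n$, and let $f$ be an even $C^2$ function on the unit sphere
of $\R^n$. Suppose that $f\le b$ on the unit sphere of a $k$-dimensional
subspace. Then $f$ has a critical point with $f\le b$ at which the Hessian
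is nonpositive on a $(k-1)$-dimensional space of tangent vectors.
\end{lemma}
\begin{proof}
Regard $f$ as a function on $\R P^{n-1}$, and choose smooth Morse functions
$g_j\to f$ in $C^2$. Choose regular values $b_j\to b$ of $g_j$ such that
$\{g_j\le b_j\}$ contains the given copy of $\R P^{k-1}$. The class of this
copy in $H_{k-1}(\R P^{n-1};\mathbb Z_2)$ is nonzero, so
$H_{k-1}(\{g_j\le b_j\};\mathbb Z_2)\ne0$. By the Morse inequalities, $g_j$
has a critical point of index $k-1$ in $\{g_j\le b_j\}$. Along a subsequence
these points and their negative eigenspaces converge, and the limit has
the required properties.
\end{proof}

\begin{lemma}\label{lem:decomp}
Let $\Omega$ be Lipschitz, and let $U_n\in X$ satisfy $\norm{U_n}^2\to\Sigma$
and $\norm{U_n}_q^q\to\Sigma$. After changing the sign of $U_n$ if
necessary, for large $n$ we have
\begin{equation}\label{eq:decomp}
U_n=t_nW_n+r_n,\qquad W_n=W_{x_n,\eps_n},\qquad
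t_n\to1,\qquad\delta_n:=\norm{r_n}\to0,
\end{equation}
where $r_n$ is orthogonal in $\D$ to $W_n$ and to its derivatives with
respect to $x_n$ and $\eps_n$. If $d_n=\dist(x_n,\R^N\setminus\Omega)$, then
\begin{equation}\label{eq:boundary}
\delta_n^2\ge c\Big(\frac{\eps_n}{\eps_n+d_n}\Big)^{N-2m}.
\end{equation}
In particular, $\delta_n>0$, $d_n/\eps_n\to\infty$, $\eps_n\to0$ and
$\norm{U_n}_2\to0$.
\end{lemma}
\begin{proof}
Take for $t_nW_n$ a point of $\mathcal M$ nearest to $U_n$. By (P1), this
gives \eqref{eq:decomp} and the orthogonality relations. Since $\Omega$ is
bounded and Lipschitz, $|B_s(z)\setminus\Omega|\ge cs^N$ for all
$z\notin\Omega$ and $s>0$. Take $z\notin\Omega$ with $|z-x_n|=d_n$, and
$s=\eps_n+d_n$. On $B_s(z)\setminus\Omega$ we have
$|r_n|=t_nW_n\ge c\,\eps_n^{(N-2m)/2}s^{2m-N}$. Now \eqref{eq:boundary}
follows from $\delta_n^2\ge S\norm{r_n}_q^2$. Since $d_n$ is bounded,
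$\eps_n\to0$. Hence $U_n\weak0$, and $U_n\to0$ in $L^2(\Omega)$.
\end{proof}

\section{Local minimization and mountain-pass geometry}\label{sec:geometry}
For $u\in X\setminus\{0\}$, put $\pi(u)=\rho u/\norm u_2$ and
\[
R(u)=\max_{t>0}E(tu)=\frac mN\Big(\frac{\norm u}{\norm u_q}\Big)^{N/m},
\qquad F(u)=\max_{0<t\le\rho/\norm u_2}E(tu).
\]
The maximum defining $F$ is attained only at
\[
t(u)=\min\Big\{\frac\rho{\norm u_2},
\Big(\frac{\norm u^2}{\norm u_q^q}\Big)^{1/(q-2)}\Big\}.
\]
Set
\[
P(u)=t(u)u,\qquad
\mu(u)=\rho^{-2}\big(\norm{P(u)}^2-\norm{P(u)}_q^q\big)\ge0 .
\]
The maps $\pi,R,F,P,\mu$ are continuous and positively homogeneous of
degree zero, and
\begin{equation}\label{eq:order}
E\circ\pi\le F\le R,\qquad R\ge c_*,\qquad
\tfrac mN\norm{P(u)}^2\le F(u)\le\tfrac12\norm{P(u)}^2.
\end{equation}
If $\norm{\pi(u)}^2\ge\norm{\pi(u)}_q^q$, then $P(u)=\pi(u)$ and
$F(u)=E(\pi(u))$. This is the case whenever $\mu(u)>0$. If
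$\norm{\pi(u)}^2\le\norm{\pi(u)}_q^q$, then $\mu(u)=0$ and $F(u)=R(u)$.
Differentiating $E\circ\pi$ in the first region and $R$ in the second gives
the same formula,
\begin{equation}\label{eq:Fprime}
F'(u)=t(u)\big[E'(P(u))-\mu(u)P(u)\big].
\end{equation}
The two functions therefore agree to first order where the regions meet,
and $F$ is of class $C^1$ on $X\setminus\{0\}$.

\begin{proposition}\label{prop:local}
Let $\Lambda_1\rho^2<2c_*$ and $e_\rho=\inf F$. Then $e_\rho=E(U_\rho^\loc)$
for a local minimizer $U_\rho^\loc$ of $E|_{S_\rho}$. Moreover,
$\frac mN\Lambda_1\rho^2\le e_\rho<\frac12\Lambda_1\rho^2$, and
$e_\rho=(\frac12\Lambda_1+o(1))\rho^2$ as $\rho\to0$.
\end{proposition}
\begin{proof}
We have $e_\rho\le F(\phi_1)<\frac12\Lambda_1\rho^2<c_*$. If $F(u)<c_*$,
then $F(u)\ne R(u)$, so $P(u)\in S_\rho$, and $\norm{P(u)}^2<\Sigma$ by
\eqref{eq:order}. Conversely, if $\norm V^2\le\Sigma$, the Sobolev
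inequality gives $\norm V_q^q\le\norm V^2$. Then $E(V)\ge\frac mN\norm V^2$,
and $F(V)=E(V)$ if $V\in S_\rho$. Hence
\[
e_\rho=\inf\{E(V):V\in S_\rho,\ \norm V^2\le\Sigma\}\ge\tfrac mN\Lambda_1\rho^2.
\]
Let $V_n\weak V$ be a minimizing sequence for this problem. Then $V$ is
admissible and $\norm{V_n-V}^2\le\Sigma$ for large $n$. By the
Br\'ezis--Lieb lemma,
\[
e_\rho=E(V)+E(V_n-V)+o(1)\ge e_\rho+\tfrac mN\norm{V_n-V}^2+o(1).
\]
So $V$ is a minimizer. Since $\norm V^2\le\frac Nme_\rho<\Sigma$, it is a
local minimizer on $S_\rho$. Finally, $\norm V^2=O(\rho^2)$ gives
$e_\rho\ge\frac12\Lambda_1\rho^2-O(\rho^q)$.
\end{proof}

The next lemma allows a path to bypass points with a large multiplier.

\begin{lemma}\label{lem:descent}
If $U\in S_\rho$ and $\norm U^2-\norm U_q^q\ge\Lambda_3\rho^2$, then $U$ is
joined to $\rho\phi_1$ by a path in $S_\rho$ on which
$E\le\max\{E(U),\frac12\Lambda_3\rho^2\}$.
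\end{lemma}
\begin{proof}
Choose $\psi\in X_3\cap S_\rho$ with $\int U\psi=\ip U\psi=0$, and fix its
sign so that $\int|U|^{q-2}U\psi\ge0$. For $0\le s\le1$ let
$U_s=\sqrt s\,U+\sqrt{1-s}\,\psi\in S_\rho$. By convexity,
\[
\norm{U_s}_q^q\ge s^{q/2}\norm U_q^q\ge\big(1-\tfrac q2(1-s)\big)\norm U_q^q.
\]
Therefore
\[
E(U_s)\le E(U)-\frac{1-s}2\big(\norm U^2-\norm U_q^q-\Lambda_3\rho^2\big)
\le E(U).
\]
It remains to join $\psi$ to $\rho\phi_1$ in the sphere $X_3\cap S_\rho$, on
which $E\le\frac12\Lambda_3\rho^2$.
\end{proof}

\subsection{Corrected bubbles and the mountain-pass level}

\begin{lemma}\label{lem:constants}
If $N\ge4m$, then $\tau_*>0$. If $N<4m$, then $0<\Lambda_*<\Lambda_1$.
\end{lemma}
\begin{proof}
Each $h\in\mathcal H_x$ equals $f_x$ outside $\Omega$. Hence
$\norm h^2\ge S\norm{f_x}^2_{L^q(\R^N\setminus\Omega)}\ge c>0$, uniformly in
$x\in\Omega$. If $N<4m$, we also have
$\norm{f_x-h}_{L^2(\Omega)}\le C(1+\norm h)$. This proves the two lower
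bounds.

Let $N<4m$. Choose $x\in\Omega$ with $\phi_1(x)\ne0$ and a cutoff $\eta$ at
$x$. The function $f_x$ is a nonzero multiple of the fundamental solution
of $(-\Delta)^m$. So there is $b\ne0$ with
\[
\ip{(1-\eta)f_x}\varphi+\int\eta f_x(-\Delta)^m\varphi=b\,\varphi(x)
\qquad(\varphi\in C_c^\infty(\Omega)).
\]
The eigenfunction $\phi_1$ is smooth in $\Omega$, and it is a limit in $X$
of test functions that coincide with it near $\operatorname{supp}\eta$.
Thus the identity holds for $\varphi=\phi_1$. For
$h_T=(1-\eta)f_x-T\phi_1\in\mathcal H_x$, it gives
\[
\norm{h_T}^2-\Lambda_1\norm{f_x-h_T}_{L^2(\Omega)}^2
=\norm{(1-\eta)f_x}^2-\Lambda_1\norm{\eta f_x}_2^2-2Tb\,\phi_1(x),
\]
because the terms in $T^2$ cancel. The right side is negative for a
suitable $T\in\R$.
\end{proof}

For $N\ge4m$ put
\[
L(\eps)=\norm W_2^2\,\eps^{2m}\quad(N>4m),\qquad
L(\eps)=\kappa^2|\mathbb S^{N-1}|\,\eps^{2m}|\log\eps|\quad(N=4m).
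\]
For each fixed $s>0$, scaling gives
$\int_{B_s(x)}W_{x,\eps}^2=(1+o(1))L(\eps)$ as $\eps\to0$. In these
dimensions $a_\eps^2=o(L(\eps))$ and $\omega(\rho)=o(\rho^2)$. Moreover,
$\omega$ is increasing near zero, and
\begin{equation}\label{eq:omegaL}
\rho^2=(1+o(1))L(\eps)\quad\Longrightarrow\quad
\omega(\rho)=(1+o(1))\tau_*a_\eps^2 .
\end{equation}

\begin{lemma}\label{lem:level}
Let $\Omega$ be Lipschitz. For small $\rho$ we have $\Gamma_\rho\ne\varnothing$
and
\[
c_*<c_\rho\le c_*+\big(\tfrac12+o(1)\big)\omega(\rho).
\]
In particular, $c_\rho<c_*+e_\rho$ for small $\rho$.
\end{lemma}
\begin{proof}
Let $\Lambda_1\rho^2<2c_*$. Along a path in $\Gamma_\rho$, the quantity
$\norm U^2-\norm U_q^q$ starts positive and ends negative. So the path meets
the set where it vanishes, and there $E=\frac mN\norm U^2=R\ge c_*$. If the
infimum of $E$ on this subset of $S_\rho$ were $c_*$, a minimizing sequence
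would tend to zero in $L^2$ by Lemma~\ref{lem:decomp}. This is impossible,
so $c_\rho>c_*$.

For the upper bound, fix $x\in\Omega$, a cutoff $\eta$ at $x$, and
$\psi\in C_c^\infty(\Omega)$. Put $h=(1-\eta)f_x-\psi$ and
\[
w_\eps=\eta W_{x,\eps}+a_\eps\psi=W_{x,\eps}-a_\eps h_\eps\in X.
\]
By dominated convergence, $h_\eps\to h$ in $\D$. We have
$W_{x,\eps}\weak0$ in $\D$ and $W_{x,\eps}^{q-2}\weak0$ in $L^{N/2m}$. Hence
\[
b_\eps:=a_\eps\ip{W_{x,\eps}}{h_\eps}
=a_\eps\int W_{x,\eps}^{q-1}h_\eps=o(a_\eps),
\qquad\int W_{x,\eps}^{q-2}h_\eps^2\to0.
\]
With \eqref{eq:taylor}, this gives
\[
\norm{w_\eps}^2=\Sigma-2b_\eps+a_\eps^2\norm h^2+o(a_\eps^2),\qquad
\norm{w_\eps}_q^q=\Sigma-qb_\eps+o(a_\eps^2).
\]
The terms linear in $b_\eps$ cancel in the Sobolev quotient, so
\begin{equation}\label{eq:Rw}
R(w_\eps)=c_*+\tfrac12a_\eps^2\norm h^2+o(a_\eps^2).
\end{equation}
Also,
\begin{equation}\label{eq:massw}
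\norm{w_\eps}_2^2=(1+o(1))
\begin{cases}
L(\eps),&N\ge4m,\\
a_\eps^2\norm{f_x-h}_{L^2(\Omega)}^2,&N<4m.
\end{cases}
\end{equation}

Fix $\eps_0$ such that $\norm{w_\eps}^2$ and $\norm{w_\eps}_q^q$ lie in
$[\Sigma/2,2\Sigma]$ for $\eps\le\eps_0$. Join $\phi_1$ to $w_{\eps_0}$ by a
fixed path in $X\setminus\{0\}$. On its image under $\pi$ we have
$E=O(\rho^2)$. Continue with $\pi(w_\eps)=s_\eps w_\eps$, where
$s_\eps=\rho/\norm{w_\eps}_2$ and $\eps$ decreases from $\eps_0$. Since
$E(\pi(w_\eps))\to-\infty$ as $\eps\to0$, we obtain a path in $\Gamma_\rho$.

Consider the scales $\eps$ at which $E(s_\eps w_\eps)\ge c_*$. There
$s_\eps$ is bounded above and below by positive constants. Thus
$\norm{w_\eps}_2\le C\rho$, and these scales tend to zero uniformly as
$\rho\to0$. It follows that
$\Sigma(s_\eps^2/2-s_\eps^q/q)\ge c_*-o(1)$, so $s_\eps\to1$ uniformly. That
is, $\norm{w_\eps}_2=(1+o(1))\rho$. From $E\circ\pi\le R$ and
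\eqref{eq:omegaL}--\eqref{eq:massw}, we get
\[
\limsup_{\rho\to0}\frac{2(c_\rho-c_*)}{\omega(\rho)}\le
\begin{cases}
\norm h^2/\tau_*,&N\ge4m,\\
\norm h^2/\big(\Lambda_*\norm{f_x-h}^2_{L^2(\Omega)}\big),&N<4m.
\end{cases}
\]
The functions $h$ considered here are dense in $\mathcal H_x$, so the
infimum of the right side is $1$. The last assertion follows from
$\omega(\rho)=(\Lambda_*+o(1))\rho^2$, Lemma~\ref{lem:constants} and
Proposition~\ref{prop:local}.
\end{proof}

\section{Construction and compactness of solutions}\label{sec:construction}
\subsection{A penalized problem and its Morse index}\label{sec:morse}
In this subsection $\Omega$ is any nonempty bounded open set. We allow any
exponent $2<p\le q$ and write $E_p(U)=\frac12\norm U^2-\frac1p\norm U_p^p$.

\begin{proposition}\label{prop:allmass}
Let $\rho>0$ and $2<p\le q$. For every large $k$ there are $U_k\in S_\rho$
and $\lambda_k>0$ such that $E_p'(U_k)=\lambda_kU_k$ and
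\[
\tfrac12\lambda_k\rho^2<E_p(U_k)\le\tfrac12\Lambda_k\rho^2.
\]
Moreover, $\lambda_k/\Lambda_k\to1$.
\end{proposition}
\begin{proof}
For $n\ge k\ge2$, define on the finite-dimensional space $X_n$ the even
$C^2$ function
\[
I(U)=E_p(U)-\frac{\Lambda_k\rho^2}{2n}s(U)^n,\qquad
s(U)=\frac{\norm U_2^2}{\rho^2}.
\]

\emph{Step 1: a critical point with many nonpositive directions.}
For $u\in X_n$ with $\norm u_2=1$, the function
\[
\frac1t\frac d{dt}I(tu)=\norm u^2-t^{p-2}\norm u_p^p-\Lambda_k(t/\rho)^{2n-2}
\]
has negative derivative on $(0,\infty)$ and a unique zero $T(u)$. By the
implicit function theorem, $T$ is $C^1$. Let
$f(u)=I(T(u)u)=\max_{t>0}I(tu)$. Its differential on the sphere is
$T(u)I'(T(u)u)$, so $f$ is $C^2$. It is also even. For $u\in X_k$,
\[
f(u)\le\Lambda_k\rho^2\max_{s\ge0}\Big(\frac s2-\frac{s^n}{2n}\Big)
=\frac12\Big(1-\frac1n\Big)\Lambda_k\rho^2 .
\]
Let $u$ be the critical point of $f$ given by Lemma~\ref{lem:morse}, and let
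$Y$ be the corresponding $(k-1)$-dimensional tangent space. Put
\[
U=T(u)u,\qquad s=s(U),\qquad\lambda=\Lambda_ks^{n-1}.
\]
The derivative $I'(U)$ vanishes on the tangent space and on $u$. Hence
\begin{equation}\label{eq:galerkin}
\ip U\varphi=\lambda\int U\varphi+\int|U|^{p-2}U\varphi
\qquad(\varphi\in X_n).
\end{equation}
On the sphere, $f(v)\ge I(T(u)v)$, with equality at $v=u$. Comparing the
Hessians at $u$ gives $I''(U)\le0$ on $Y$. Since $\int U\varphi=0$ for
$\varphi\in Y$, this says that
\begin{equation}\label{eq:hessian}
\norm\varphi^2\le\lambda\norm\varphi_2^2+(p-1)\int|U|^{p-2}\varphi^2
\qquad(\varphi\in Y).
\end{equation}

\emph{Step 2: upper bounds.} Taking $\varphi=U$ in \eqref{eq:galerkin}, we
obtain
\begin{equation}\label{eq:levelk}
\Big(\frac12-\frac1p\Big)\norm U_p^p
+\frac12\Big(1-\frac1n\Big)\Lambda_k\rho^2s^n
=I(U)\le\frac12\Big(1-\frac1n\Big)\Lambda_k\rho^2 .
\end{equation}
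Consequently, with $C$ independent of $k$ and $n$,
\begin{equation}\label{eq:upperk}
s\le1,\qquad\lambda\le\Lambda_k,\qquad
\norm U_p^p\le C\Lambda_k\rho^2,\qquad
\norm U^2=\lambda s\rho^2+\norm U_p^p\le C\Lambda_k\rho^2.
\end{equation}

\emph{Step 3: a lower bound for $\lambda$.} Fix $\delta\in(0,1)$. Let $j\ge0$
be the number of eigenvalues not exceeding $\lambda/(1-\delta)$, counted
with multiplicity. Let $Y'$ consist of the elements of $Y$ that are
$L^2$-orthogonal to $\phi_1,\dots,\phi_j$. Then $\dim Y'\ge k-1-j$. For
$0\ne\varphi\in Y'$ we have $\lambda\norm\varphi_2^2<(1-\delta)\norm\varphi^2$,
so \eqref{eq:hessian} gives
\[
\norm\varphi^2<\frac{p-1}\delta\int|U|^{p-2}\varphi^2 .
\]
The assumption $p\le q$ is equivalent to $(p-2)N/2m\le p$. By (P2) and
\eqref{eq:upperk},
\[
k-1-j\le C\delta^{-N/2m}\int_\Omega|U|^{(p-2)N/2m}
\le C\delta^{-N/2m}\big(|\Omega|+\Lambda_k\rho^2\big).
\]
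By (P3) and $N>2m$, the right side is $o(k)$ as $k\to\infty$, and it does
not depend on $n$. Thus $j\ge k-o(k)$. Using (P3) again, we find
$k(\delta)$ such that
\begin{equation}\label{eq:lowerk}
\lambda\ge(1-\delta)\Lambda_j\ge(1-\delta)^2\Lambda_k
\qquad\text{whenever }n\ge k\ge k(\delta).
\end{equation}

\emph{Step 4: the limit $n\to\infty$.} Fix $k\ge k(1/2)$, and denote the
objects above by $U^{(n)},s^{(n)},\lambda^{(n)}$. By \eqref{eq:upperk} and
\eqref{eq:lowerk},
\[
\tfrac14\le(s^{(n)})^{n-1}\le1,\qquad\text{so}\qquad s^{(n)}\to1.
\]
Along a subsequence, $\lambda^{(n)}\to\lambda_k$ and $U^{(n)}\to U_k$ weakly
in $X$, strongly in $L^2$ and almost everywhere. Hence $U_k\in S_\rho$. Also
$|U^{(n)}|^{p-2}U^{(n)}\weak|U_k|^{p-2}U_k$ in $L^{p/(p-1)}$. We may
therefore pass to the limit in \eqref{eq:galerkin} for
$\varphi\in\bigcup_iX_i$, which is dense in $X$. This gives
$E_p'(U_k)=\lambda_kU_k$, and so
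\[
E_p(U_k)=\Big(\frac12-\frac1p\Big)\norm{U_k}_p^p+\frac12\lambda_k\rho^2 .
\]
In \eqref{eq:levelk} we have $\Lambda_ks^n=\lambda s$, so Fatou's lemma
yields $E_p(U_k)\le\frac12\Lambda_k\rho^2$. Finally, \eqref{eq:lowerk} passes
to the limit for every $\delta$ with $k\ge k(\delta)$. Hence
$\lambda_k/\Lambda_k\to1$.
\end{proof}

\subsection{An energy gap above the Sobolev level}
From now on $\Omega$ is Lipschitz. Put $\vartheta=\min\{1,2m/(N-2m)\}$. If
$N>4m$, differentiating $\norm{W_{0,\eps}}_2^2=\eps^{2m}\norm W_2^2$ at
$\eps=1$ gives
\begin{equation}\label{eq:thetaW}
\int\theta W^2=-\vartheta\int W^2 .
\end{equation}
If $N\le4m$, then $W\notin L^2(\R^N)$.

\begin{lemma}\label{lem:near}
Let $U_n\in X$ and $\lambda_n\ge0$ satisfy $\norm{U_n}^2\to\Sigma$,
$\norm{U_n}_q^q\to\Sigma$ and
\[
\norm{E'(U_n)-\lambda_nU_n}_{X^*}=o\big(R(U_n)-c_*\big).
\]
Then, in the notation of Lemma~\ref{lem:decomp},
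\begin{gather}
E(U_n)=c_*+\big(\tfrac12+o(1)\big)\delta_n^2,\label{eq:nearE}\\
-\lambda_n\int\theta\Big(\frac{y-x_n}{\eps_n}\Big)U_n(y)^2\,dy
=(1+o(1))\delta_n^2.\label{eq:nearlambda}
\end{gather}
In particular, $\lambda_n>0$ for large $n$.
\end{lemma}
\begin{proof}
We mostly omit the index $n$. Rescale by
\[
V(y)=\eps^{(N-2m)/2}U(x+\eps y)=tW(y)+r(y),\qquad
\Omega_n=\frac{\Omega-x}\eps,\qquad\ell=\lambda\eps^{2m},
\]
keeping the letter $r$ for the rescaled remainder. The norms $\norm\cdot$
and $\norm\cdot_q$ are unchanged. Since $d_n/\eps_n\to\infty$, each ball
lies in $\Omega_n$ for large $n$. Also $V\to W$ in $\D$, and hence in
$L^2_\loc$.

We have $|D^j(1+\theta)|\le C_j(1+|y|)^{-2-j}$. Hardy's inequalities
$\norm{|y|^{-j}D^{m-j}u}_2\le C\norm u$, for $0\le j\le m$, therefore give
\begin{equation}\label{eq:mult}
\norm{\theta u}\le C\norm u,\qquad
\norm{D^m((1+\theta)u)}_{L^2(|y|>K)}\le CK^{-2}\norm u
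\qquad(u\in\D,\ K\ge1).
\end{equation}

\emph{Step 1: two identities.} The remainder $r$ is orthogonal to $W$ and to
$\theta W$, and $\ip W{\theta W}=0$ by scale invariance. Using the equations
satisfied by $W$ and $\theta W$, we deduce that
\[
\int W^{q-1}r=\int\theta W^{q-1}r=\int\theta W^q=0,\qquad\ip W{\theta r}=0.
\]
Put $\beta=\int(W^{q-2}r^2+|r|^q)=O(\delta^2)$. By \eqref{eq:taylor},
\begin{equation}\label{eq:expand}
\begin{aligned}
\norm V^2&=t^2\Sigma+\delta^2,&\qquad\int|V|^q&=t^q\Sigma+O(\beta),\\
\ip V{\theta V}&=\ip r{\theta r},&\int\theta|V|^q&=O(\beta).
\end{aligned}
\end{equation}
In particular $R(U)-c_*=O(\delta^2)$, and the hypothesis becomes
\begin{equation}\label{eq:rescaled}
\ip V\varphi-\int|V|^{q-2}V\varphi=\ell\int V\varphi+o(\delta^2)\norm\varphi
\qquad(\varphi\in H_0^m(\Omega_n)).
\end{equation}
Taking $\varphi=\theta V$ and $\varphi=V$, we obtain
\begin{align}
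\ell\int\theta V^2&=\ip r{\theta r}+O(\beta)+o(\delta^2),\label{eq:KW}\\
\ell\int V^2&=(t^2-t^q)\Sigma+O(\delta^2).\label{eq:nehari}
\end{align}

\emph{Step 2: $\ell$ and $t-1$ are $O(\delta^2)$.} Choose $K$ so large that
\[
\theta+\tfrac\vartheta2<0\ \text{ outside }B_K,\qquad
\int_{B_K}\big(\theta+\tfrac\vartheta2\big)W^2<0.
\]
This is possible by \eqref{eq:thetaW} if $N>4m$. If $N\le4m$, it is possible
because $\theta\to-1$ at infinity and $W\notin L^2$. Since $V\to W$ in
$L^2(B_K)$, we have $-\int\theta V^2\ge\frac\vartheta2\int V^2$ for large
$n$. Thus \eqref{eq:KW} gives $\ell\int V^2=O(\delta^2)$. As $\int V^2$ is
bounded below, $\ell=O(\delta^2)$. Since $t\to1$, \eqref{eq:nehari} gives
$t-1=O(\delta^2)$.

\emph{Step 3: the remainder leaves every ball.} Let $\psi_n=r/\delta$. The
map $v\mapsto|v|^{q-2}v$ is Fr\'echet differentiable from $L^q$ to
$L^{q/(q-1)}$. So Step 2 gives
\[
|V|^{q-2}V=tW^{q-1}+(q-1)W^{q-2}r+o(\delta)\quad\text{in }L^{q/(q-1)}.
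\]
For $\varphi\in\D$ supported in a fixed ball, \eqref{eq:rescaled} and Step 2
now yield
\begin{equation}\label{eq:linear}
\ip{\psi_n}\varphi=(q-1)\int W^{q-2}\psi_n\varphi+o(1)\norm\varphi .
\end{equation}
Every weak limit of $(\psi_n)$ thus solves the linearized equation in (P1).
It is also orthogonal to $\theta W$ and to all $\partial_iW$, so it is zero.
Hence $\psi_n\weak0$ in $\D$ and $\psi_n\to0$ in $H^{m-1}_\loc$. Since
$W^{q-2}\in L^{N/2m}$, we get $\int W^{q-2}\psi_n^2\to0$. Therefore
$\beta=o(\delta^2)$.

Now take $\varphi=\chi\psi_n$ in \eqref{eq:linear}, with
$0\le\chi\in C_c^\infty(\R^N)$. This gives $\int\chi|D^m\psi_n|^2\to0$. By
\eqref{eq:mult},
\[
|\ip{\psi_n}{(1+\theta)\psi_n}|\le C\norm{D^m\psi_n}_{L^2(B_K)}+CK^{-2}
\qquad\text{for every }K\ge1.
\]
It follows that $\ip r{\theta r}=-(1+o(1))\delta^2$. Then \eqref{eq:KW} is
\eqref{eq:nearlambda}. Finally, \eqref{eq:nearE} follows from
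\eqref{eq:expand}, because $\beta=o(\delta^2)$ and
$\Sigma(t^2/2-t^q/q)=c_*+O(\delta^4)$.
\end{proof}

\begin{corollary}\label{cor:gap}
There is $\nu>0$ such that the unconstrained functional $E$ on $X$ has no
Palais--Smale sequence at any level in $(c_*,c_*+\nu)$.
\end{corollary}
\begin{proof}
A Palais--Smale sequence at a level $c>0$ is bounded. Along it,
$\norm U^2$ and $\norm U_q^q$ tend to $Nc/m$, and $R(U)\to c$. Suppose that
such sequences exist at levels $c_n>c_*$ with $c_n\to c_*$. From the $n$th
sequence choose $U_n$ such that $\norm{U_n}^2$ and $\norm{U_n}_q^q$ are
within $1/n$ of $Nc_n/m$ and
\[
R(U_n)-c_*\ge\frac{c_n-c_*}2,\qquad
\norm{E'(U_n)}_{X^*}\le\frac{c_n-c_*}n.
\]
Lemma~\ref{lem:near} applies with $\lambda_n=0$, which contradicts its last
assertion.
\end{proof}

\subsection{Compactness at the mountain-pass level}
By Lemma~\ref{lem:level}, we can fix $\rho_*>0$ such that
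\begin{equation}\label{eq:small}
\tfrac12\Lambda_3\rho^2<c_*<c_\rho<c_*+\min\{e_\rho,\nu\}
\qquad(0<\rho<\rho_*).
\end{equation}

\begin{proposition}\label{prop:mp}
For every $0<\rho<\rho_*$, problem \eqref{eq:main} has a solution with
$E(U)=c_\rho$ and $0<\lambda\le\Lambda_3$.
\end{proposition}
\begin{proof}
We work on $M=\{u\in X:\norm u=1\}$. By homogeneity $F'(u)u=0$, so the
derivative of $F|_M$ has norm $\norm{F'(u)}_{X^*}$. The same holds for $R$.

\emph{Step 1: the Palais--Smale condition at $c_\rho$.} Let $(u_n)$ be a
Palais--Smale sequence for $F|_M$ at level $c_\rho$. Put $U_n=P(u_n)$ and
$\lambda_n=\mu(u_n)\ge0$. By \eqref{eq:order}, $t(u_n)=\norm{U_n}$ is bounded
above and below by positive constants. Hence $(\lambda_n)$ is bounded, and
\eqref{eq:Fprime} gives
\[
E'(U_n)-\lambda_nU_n\to0,\qquad E(U_n)\to c_\rho.
\]
Pass to a subsequence with $U_n\weak U$ and $\lambda_n\to\lambda$. If
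$\lambda=0$, then $(U_n)$ is a Palais--Smale sequence for $E$ at level
$c_\rho$, contrary to Corollary~\ref{cor:gap}. So $\lambda>0$, and
$U_n\in S_\rho$ for large $n$. By Lemma~\ref{lem:split}, $(U,\lambda)$ solves
\eqref{eq:main}. Since $\norm U^2-\norm U_q^q=\lambda\rho^2>0$, we have
$E(U)=F(U)\ge e_\rho$. Thus $c_\rho<E(U)+c_*$. Lemma~\ref{lem:split} gives
$U_n\to U$, and so $(u_n)$ converges.

Applied to a constant sequence, this argument shows that each critical
point $u$ of $F|_M$ at level $c_\rho$ yields a solution $(P(u),\mu(u))$ of
\eqref{eq:main} with energy $c_\rho$ and $\mu(u)>0$.

\emph{Step 2: almost optimal paths for $F$.} Put $c_1=\frac12(c_*+c_\rho)$,
and let $0<\epsilon<c_*+\nu-c_\rho$. We claim that there is a path $\gamma$
in $M$ from $\phi_1/\norm{\phi_1}$ to a point $z$ such that
\begin{equation}\label{eq:goodpath}
\max F\circ\gamma\le c_\rho+\epsilon,\qquad F(z)\le c_1,\qquad
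E(\pi(z))<-c_*.
\end{equation}
Take a path in $\Gamma_\rho$ on which $E\le c_\rho+\epsilon$. Stop it at the
first point $U_0$ where $\norm{U_0}^2=\norm{U_0}_q^q$. Up to that point
$F=E$, and $R(U_0)=E(U_0)\le c_\rho+\epsilon$. Project this piece radially
onto $M$.

Continue from $U_0/\norm{U_0}$ along the flow $\dot u=-\nabla R(u)$. The
field $\nabla R$ is locally Lipschitz, tangent to $M$, and bounded on
sublevel sets of $R|_M$. So the flow exists for all positive times. Along it,
$F\le R\le c_\rho+\epsilon$, and $R$ decreases to a limit
$c\in[c_*,c_*+\nu)$. Since $R$ is bounded below, there are times tending to
infinity at which the points $u_j$ of the orbit satisfy $R'(u_j)\to0$.

Let $V_j=s_ju_j$ maximize $E$ on the ray through $u_j$. Then
$\frac mNs_j^2=R(u_j)$ and $R'(u_j)=s_jE'(V_j)$. Thus $(V_j)$ is a
Palais--Smale sequence for $E$ at level $c$, and Corollary~\ref{cor:gap}
forces $c=c_*$. Hence $\norm{V_j}^2=\norm{V_j}_q^q\to\Sigma$, and
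$\norm{V_j}_2\to0$ by Lemma~\ref{lem:decomp}. It follows that
$E(\pi(u_j))\to-\infty$. Stopping the flow at $z=u_j$, with $j$ large,
proves the claim.

\emph{Step 3: conclusion.} Suppose that the proposition is false. By Step 1,
the open set $\mathcal O=\{u\in M:\mu(u)>\Lambda_3\}$ then contains all
critical points of $F|_M$ at level $c_\rho$, if there are any. Take a small
$\epsilon$ and a map $\zeta$ as in (P4), and a path $\gamma$ as in
\eqref{eq:goodpath}. Since $F(\phi_1)<c_*<c_1$, the path
$\tilde\gamma=\zeta\circ\gamma$ has the same endpoints as $\gamma$. At each of
its points, either $F\le c_\rho-\epsilon$ or $\mu>\Lambda_3$.

If $\mu<\Lambda_3$ along all of $\tilde\gamma$, then
$\pi\circ\tilde\gamma\in\Gamma_\rho$, and $E\le c_\rho-\epsilon$ on it. This
contradicts the definition of $c_\rho$. Otherwise, let $t_1$ be the last time
at which $\mu(\tilde\gamma(t_1))\ge\Lambda_3$. We have $t_1<1$, because
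$E(\pi(z))<0$ implies $\mu(z)=0$. By continuity, $F\le c_\rho-\epsilon$ on
$\tilde\gamma([t_1,1])$. Lemma~\ref{lem:descent} joins $\rho\phi_1$ to
$\pi(\tilde\gamma(t_1))$ by a path on which
$E\le\max\{c_\rho-\epsilon,\frac12\Lambda_3\rho^2\}$. Following it by
$\pi\circ\tilde\gamma|_{[t_1,1]}$, we obtain a path in $\Gamma_\rho$ with
$\max E<c_\rho$. This is again a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:results}
\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:allmass} with $p=q$. There are infinitely
many distinct $U_k$, since a solution determines its multiplier and
$\lambda_k\to\infty$. Part (ii) is Proposition~\ref{prop:local}. For (iii),
let $(U_\rho^\mpp,\lambda_\rho)$ be given by Proposition~\ref{prop:mp}. In
view of \eqref{eq:small}, only the statements as $\rho\to0$ remain. It is
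enough to prove them along a subsequence of an arbitrary sequence
$\rho_n\to0$.

Write $U_n=U_{\rho_n}^\mpp$ and $\lambda_n=\lambda_{\rho_n}$. We have
\[
\norm{U_n}^2-\norm{U_n}_q^q=\lambda_n\rho_n^2\to0,\qquad E(U_n)\to c_*.
\]
So $\norm{U_n}^2$ and $\norm{U_n}_q^q$ tend to $\Sigma$, and
Lemmas~\ref{lem:decomp} and \ref{lem:near} apply. Put $a_n=a_{\eps_n}$. By
\eqref{eq:nearE} and Lemma~\ref{lem:level},
\begin{equation}\label{eq:deltaupper}
\delta_n^2\le(1+o(1))\omega(\rho_n).
\end{equation}

\emph{Step 1: $\delta_n=O(a_n)$.} Let $N\ge4m$. Then
$\norm{r_n}_{L^2(\Omega)}\le C\delta_n=o(\rho_n)$, so
\begin{equation}\label{eq:rhoL}
\rho_n^2=(1+o(1))\norm{W_n}_{L^2(\Omega)}^2\le(1+o(1))L(\eps_n).
\end{equation}
By \eqref{eq:deltaupper}, \eqref{eq:omegaL} and the monotonicity of $\omega$,
\begin{equation}\label{eq:chain}
\delta_n^2\le(1+o(1))\omega(\rho_n)\le(1+o(1))\tau_*a_n^2.
\end{equation}

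Let $N<4m$, and suppose that $\delta_n/a_n\to\infty$ along a subsequence.
Since $0\le W_n\le a_nf_{x_n}$, we have $W_n/\delta_n\to0$ in
$L^2_\loc(\R^N)$. We may assume that $r_n/\delta_n\weak\psi$ in $\D$, with
$\norm\psi\le1$. Then $U_n/\delta_n\to\psi$ in $L^2_\loc(\R^N)$. So $\psi$
vanishes outside $\Omega$, and $\psi\in X$ because $\Omega$ is Lipschitz.
Hence $\rho_n^2/\delta_n^2\to\norm\psi_2^2\le1/\Lambda_1$. This contradicts
\eqref{eq:deltaupper}, since $0<\Lambda_*<\Lambda_1$.

\emph{Step 2: the energy and the concentration point.} By Step 1 and
\eqref{eq:boundary}, $d_n$ is bounded away from zero. Along a subsequence,
\[
x_n\to x\in\Omega,\qquad h_n:=-\frac{r_n}{t_na_n}\weak h\quad\text{in }\D .
\]
For a cutoff $\eta$ at $x$ we have $(1-\eta)W_n/a_n\to(1-\eta)f_x$ in $\D$, and
\[
h_n-\frac{(1-\eta)W_n}{a_n}=\frac{\eta W_n}{a_n}-\frac{U_n}{t_na_n}\in X .
\]
Thus $h\in\mathcal H_x$, and $\norm h^2\le\liminf\delta_n^2/a_n^2$.

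If $N\ge4m$, then $\norm h^2\ge\tau_*$. Comparison with \eqref{eq:chain}
shows that $\norm h^2=\tau_*$ and $\delta_n^2=(1+o(1))\omega(\rho_n)$.

If $N<4m$, then $U_n/(t_na_n)=W_n/a_n-h_n\to f_x-h$ in $L^2(\Omega)$. Hence
$\rho_n/a_n\to\norm{f_x-h}_{L^2(\Omega)}$, and by \eqref{eq:deltaupper},
\[
\Lambda_*\le\frac{\norm h^2}{\norm{f_x-h}^2_{L^2(\Omega)}}
\le\liminf\frac{\delta_n^2}{\rho_n^2}
\le\limsup\frac{\delta_n^2}{\rho_n^2}\le\Lambda_* .
\]

In both cases the infimum in \eqref{eq:constants} is attained at $(x,h)$,
and $\delta_n^2=(1+o(1))\omega(\rho_n)$. Now \eqref{eq:nearE} gives
\eqref{eq:asE}, and \eqref{eq:decomp} gives the concentration of $|U_n|^q$ at
$x$.

\emph{Step 3: the multiplier and the norm.} Let $V_n$ be the rescaled
functions from the proof of Lemma~\ref{lem:near}. Then $V_n\to W$ in
$L^2_\loc$, and $\norm{V_n}_2^2=\rho_n^2\eps_n^{-2m}$. We claim that
\[
-\frac{\int\theta V_n^2}{\int V_n^2}\to\vartheta.
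\]
If $N\le4m$, then $\norm{V_n}_2\to\infty$ because $W\notin L^2$. The claim
follows since $\theta\to-1$ at infinity and $\vartheta=1$. If $N>4m$, then
\eqref{eq:rhoL} gives $\limsup\norm{V_n}_2\le\norm W_2$. So $V_n\to W$ in
$L^2(\R^N)$, and the claim follows from \eqref{eq:thetaW}.

Therefore \eqref{eq:nearlambda} reads
$\vartheta\lambda_n\rho_n^2=(1+o(1))\omega(\rho_n)$, which is
\eqref{eq:aslambda}. Finally, every solution of \eqref{eq:main} satisfies
\[
\norm U^2=\frac NmE(U)-\frac{N-2m}{2m}\lambda\rho^2 .
\]
Insert \eqref{eq:asE} and \eqref{eq:aslambda}. For $N<4m$ the right side is
$\Sigma+(1+o(1))\Lambda_*\rho^2$. For $N\ge4m$ it is
$\Sigma+O(\omega(\rho))=\Sigma+o(\rho^2)$. This proves \eqref{eq:asnorm}.
\end{proof}

\subsection{Proof of the corollary}
\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) For $m=2$, the function $\omega(\rho)$ is a constant multiple of
$\rho^{(N-4)/2}$, $\rho^2/|\log\rho|$ or $\rho^2$ when $N>8$, $N=8$ or $N\le7$,
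respectively. So the energy and norm bounds follow from \eqref{eq:asE} and
\eqref{eq:asnorm}. The quotient in \eqref{eq:H} is at least $\Lambda_*$, so
every constant $C_0$ allowed in \cite{XC} is allowed here. The two solutions
have different energies, and hence $U_\rho^\mpp\ne\pm U_\rho^\loc$.

It remains to identify $c_\rho$ with the level in \cite[Section 3]{XC}, which
is defined with fixed endpoints. Both levels are at least $c_*$. The initial
point used there is $\pi(v_0)$, with $v_0$ independent of $\rho$. It is
joined to $\rho\phi_1$ by a path on which $E=O(\rho^2)$. The terminal point
used there is joined, within $\{E<0\}$, to points of arbitrarily negative
energy. It therefore suffices to show that any $V_0,V_1\in S_\rho$ with
$E(V_i)<-c_*$ can be joined within $S_\rho\cap\{E<0\}$.

Let $K\subset S_\rho$ be the image of a path from $V_0$ to $V_1$, and let
$w_\eps=\eta W_{x,\eps}$ for a cutoff $\eta$ at some $x\in\Omega$. Choose $T$
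such that $\max_KE+\Sigma(T^2/2-T^q/q)<0$. Since $w_\eps\weak0$ and $K$ is
compact, the Br\'ezis--Lieb lemma gives
\[
E(\pi(V+tw_\eps))=E(V)+\Sigma\Big(\frac{t^2}2-\frac{t^q}q\Big)+o(1)
\qquad(\eps\to0),
\]
uniformly for $V\in K$ and $0\le t\le T$. The middle term on the right is at
most $c_*$. Fix a small $\eps$. Raise $t$ from $0$ to $T$ at $V_0$, follow the
path with $t=T$, and lower $t$ to $0$ at $V_1$. The energy stays negative
throughout.

(ii) Let $\rho_n\to0$, and choose the sign of $U_n=U_{\rho_n}^\mpp$ as in
\eqref{eq:decomp}. Its negative part satisfies $U_n^-\le|r_n|$. Testing the
equation with $U_n^-\in H_0^1(\Omega)$ gives
\[
\Big(1-\frac{\lambda_n}{\Lambda_1}\Big)\norm{U_n^-}^2
\le\norm{U_n^-}_q^q\le C\delta_n^{q-2}\norm{U_n^-}^2 .
\]
By \eqref{eq:aslambda}, $\lambda_n\to\Lambda_*<\Lambda_1$. So $U_n^-=0$ for
large $n$, and the strong maximum principle gives $U_n>0$.

(iii) This is contained in Proposition~\ref{prop:allmass}.
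\end{proof}

\begin{thebibliography}{99}
\bibitem{BaL} A. Bahri and P.-L. Lions, Morse index of some min-max critical
points. I. Application to multiplicity results, \emph{Comm. Pure Appl. Math.}
41 (1988), 1027--1037.
\bibitem{BWW} T. Bartsch, T. Weth and M. Willem, A Sobolev inequality with
remainder term and critical equations on domains with topology for the
polyharmonic operator, \emph{Calc. Var. Partial Differential Equations} 18
(2003), 253--268.
\bibitem{BM} B. Bieganowski and J. Mederski, Normalized ground states of the
nonlinear Schr\"odinger equation with at least mass critical growth,
\emph{J. Funct. Anal.} 280 (2021), 108989.
\bibitem{BL} H. Br\'ezis and E. Lieb, A relation between pointwise convergence
of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88
(1983), 486--490.
\bibitem{BN} H. Br\'ezis and L. Nirenberg, Positive solutions of nonlinear
elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure
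Appl. Math.} 36 (1983), 437--477.
\bibitem{BES} B. Buffoni, M. J. Esteban and E. S\'er\'e, Normalized solutions
to strongly indefinite semilinear equations, \emph{Adv. Nonlinear Stud.} 6
(2006), 323--347.
\bibitem{CLY} X. Chang, M. Liu and D. Yan, Positive normalized solutions of
Schr\"odinger equations with Sobolev critical growth in bounded domains,
arXiv:2505.07578.
\bibitem{CFW} S. Chen, R. L. Frank and T. Weth, Remainder terms in the
fractional Sobolev inequality, \emph{Indiana Univ. Math. J.} 62 (2013),
1381--1397.
\bibitem{Dr} O. Druet, Elliptic equations with critical Sobolev exponents in
dimension 3, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 19 (2002),
125--142.
\bibitem{EFJ} D. E. Edmunds, D. Fortunato and E. Jannelli, Critical exponents,
critical dimensions and the biharmonic operator, \emph{Arch. Rational Mech.
Anal.} 112 (1990), 269--289.
\bibitem{Fr} R. L. Frank, Cwikel's theorem and the CLR inequality,
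\emph{J. Spectr. Theory} 4 (2014), 1--21.
\bibitem{GW} D. Galant and T. Weth, Normalized solutions of Nehari--Pankov type
to mass-supercritical indefinite variational problems, arXiv:2601.10941.
\bibitem{GGS} F. Gazzola, H.-C. Grunau and G. Sweers, \emph{Polyharmonic
Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, 2010.
\bibitem{LZZ} Z. Lv, X. Zeng and H.-S. Zhou, Existence and local uniqueness of
multi-spike solutions for Br\'ezis--Nirenberg problem with prescribed mass,
arXiv:2505.14168.
\bibitem{NTV} B. Noris, H. Tavares and G. Verzini, Normalized solutions for
nonlinear Schr\"odinger systems on bounded domains, \emph{Nonlinearity} 32
(2019), 1044--1072.
\bibitem{PV} D. Pierotti and G. Verzini, Normalized bound states for the
nonlinear Schr\"odinger equation in bounded domains, \emph{Calc. Var. Partial
Differential Equations} 56 (2017), 133.
\bibitem{PVY} D. Pierotti, G. Verzini and J. Yu, Normalized solutions for
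Sobolev critical Schr\"odinger equations on bounded domains, \emph{SIAM J.
Math. Anal.} 57 (2025); arXiv:2404.04594.
\bibitem{PS} P. Pucci and J. Serrin, Critical exponents and critical dimensions
for polyharmonic operators, \emph{J. Math. Pures Appl.} 69 (1990), 55--83.
\bibitem{Rey} O. Rey, The role of the Green's function in a non-linear elliptic
equation involving the critical Sobolev exponent, \emph{J. Funct. Anal.} 89
(1990), 1--52.
\bibitem{Ro1} G. V. Rozenblum, Distribution of the discrete spectrum of
singular differential operators, \emph{Dokl. Akad. Nauk SSSR} 202 (1972),
1012--1015.
\bibitem{Ro2} G. V. Rozenblum, On the eigenvalues of the first boundary value
problem in unbounded domains, \emph{Math. USSR-Sb.} 18 (1972), 235--248.
\bibitem{So} N. Soave, Normalized solutions to the NLS equation in the ball for
any prescribed mass, arXiv:2609.15141.
\bibitem{SZ1} L. Song and W. Zou, Two positive normalized solutions on
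star-shaped bounded domains to the Br\'ezis--Nirenberg problem,
arXiv:2404.11204.
\bibitem{SZ2} L. Song and W. Zou, Exact number of positive solutions and
existence of sign-changing solutions with prescribed mass for NLS on bounded
domains, arXiv:2603.16730.
\bibitem{St} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.
\bibitem{Ta} K. Tanaka, Morse indices at critical points related to the
symmetric mountain pass theorem and applications, \emph{Comm. Partial
Differential Equations} 14 (1989), 99--128.
\bibitem{WY} J. Wang and Z. Yin, Normalized solutions to critical and
supercritical Schr\"odinger equations in a ball, arXiv:2610.04935.
\bibitem{XC} Q. Xie and Y. Chen, Normalized solutions of critical biharmonic
equations on bounded domains, arXiv:2611.30362.
\end{thebibliography}
\end{document}
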